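\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wconv}{\overset{w}{\longrightarrow}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title{Deterministic homogenisation from functional correlation bounds: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

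\begin{document}
\maketitle

\begin{abstract}
Fleming-V\'azquez proved that the slow variable of the system
\[ x_{k+1}=x_k+n^{-1}a_n(x_k,y_k)+n^{-1/2}b_n(x_k,y_k),\quad y_{k+1}=T_ny_k \]
converges to an It\^o diffusion when the maps $T_n$ satisfy a functional correlation bound with rate $k^{-\gamma}$, $\gamma>1$. We give a short proof under the same hypotheses, which uses neither the iterated weak invariance principle nor the theory of rough differential equations. Instead, we compare the slow variable with a Markov chain that takes at most $\sqrt{\log n}$ steps.
\end{abstract}

\section{Introduction}
For $n\in\N\cup\{\infty\}$, let $T_n$ be a map of a metric space $M$ that preserves a Borel probability measure $\mu_n$. For finite $n$ we study the fast-slow system
\begin{equation}\label{eq:fs}
x_{k+1}=x_k+n^{-1}a_n(x_k,y_k)+n^{-1/2}b_n(x_k,y_k),\qquad y_{k+1}=T_ny_k
\end{equation}
on $\R^d\times M$, where $x_0=\xi$ is deterministic and $y_0$ has law $\mu_n$. The problem of \emph{deterministic homogenisation} is to show that $X_n(t)=x_{[nt]}$ converges weakly to a diffusion.

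Dolgopyat~\cite{D04} obtained results of this type for partially hyperbolic systems. Kelly \& Melbourne~\cite{KM16,KM17} introduced an approach through rough paths, which was extended in~\cite{CFKMZ,KKM} to systems of the form~\eqref{eq:fs} under optimal moment assumptions. Fleming-V\'azquez~\cite{F23} then showed that the required statistical properties follow from a single correlation condition, of a kind that goes back to Lepp\"anen~\cite{L17}.

To state it, fix $\eta\in(0,1]$. For $G\colon M^q\to\R$ let $[G]_{\eta,i}$ be the $\eta$-H\"older seminorm of $G$ in the $i$th variable, maximised over the other variables, and put $\norm{G}_\eta=\sup|G|+\sum_i[G]_{\eta,i}$. When $q=1$ this is the norm of the H\"older space $\mathcal C^\eta(M)$.

\begin{defn}
The family $T_n$ satisfies the Functional Correlation Bound uniformly with rate $k^{-\gamma}$ if there is $C>0$ such that
\begin{multline}\label{eq:fcb}
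\bigg|\int G(T_n^{k_1}y,\dots,T_n^{k_q}y)\,d\mu_n(y)\\
-\iint G(T_n^{k_1}y,\dots,T_n^{k_j}y,T_n^{k_{j+1}}y',\dots,T_n^{k_q}y')\,d\mu_n(y)\,d\mu_n(y')\bigg|
\le \frac{C\norm{G}_\eta}{(k_{j+1}-k_j)^{\gamma}}
\end{multline}
whenever $n\in\N\cup\{\infty\}$, $1\le j<q$, $0\le k_1<\dots<k_q$ and $\norm{G}_\eta<\infty$.
\end{defn}

We impose the following conditions on the measurable functions $a_n,b_n\colon\R^d\times M\to\R^d$.
\begin{enumerate}[label=(R\arabic*)]
\item For some $\alpha>2+d/\gamma$, the maps $x\mapsto b_n(x,\cdot)$, $n\in\N\cup\{\infty\}$, are bounded in $C^\alpha(\R^d,\mathcal C^\eta(M)^d)$. Also $\int b_n(x,y)\,d\mu_n(y)=0$, and $b_n\to b_\infty$ uniformly.
\item For some $\kappa>0$, we have $\sup_{n,y}\norm{a_n(\cdot,y)}_{C^{1+\kappa}}<\infty$.
\item There is a function $\bar a$ such that $n^{-1}\sum_{k<[nt]}a_n(x,y_k)\to t\bar a(x)$ in probability for each $x\in\R^d$ and $t\in[0,1]$.
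\end{enumerate}
These are implied by the regularity conditions of~\cite{F23}, which are those of~\cite[Sect.~2]{CFKMZ} with moment exponent $\gamma$; see also Remark~\ref{rk:drift}. Writing $D$ for the derivative in $x$, define
\begin{gather*}
E_{n,j}(x)=\int Db_n(x,T_n^jy)\,b_n(x,y)\,d\mu_n,\qquad
\Gamma_{n,j}(x)=\int b_n(x,y)\otimes b_n(x,T_n^jy)\,d\mu_n,\\
\tilde a=\bar a+\sum_{j\ge1}E_{\infty,j},\qquad
\Sigma=\Gamma_{\infty,0}+\sum_{j\ge1}\big(\Gamma_{\infty,j}+\Gamma_{\infty,j}^T\big).
\end{gather*}
Our aim is to give a simpler proof of the main result of~\cite{F23}:

\begin{theorem}[{\cite[Theorem~1.3]{F23}}]\label{thm:main}
Assume that the family $T_n$ satisfies the Functional Correlation Bound uniformly with rate $k^{-\gamma}$ for some $\gamma>1$, that \textup{(R1)--(R3)} hold, and that
\begin{equation}\label{eq:conv}
\int v\,w\circ T_n^j\,d\mu_n\to\int v\,w\circ T_\infty^j\,d\mu_\infty
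\quad\text{for all $j\ge0$ and $v,w\in\mathcal C^\eta(M)$.}
\end{equation}
Then $X_n\wconv X$ in $D([0,1],\R^d)$ with the uniform topology, where $X$ is the unique solution of the It\^o equation
\begin{equation}\label{eq:sde}
dX=\tilde a(X)\,dt+\Sigma(X)^{1/2}\,dW,\qquad X(0)=\xi,
\end{equation}
and $W$ is a standard Brownian motion in $\R^d$.
\end{theorem}

\begin{remark}\label{rk:drift}
For a single ergodic map and $a_n\equiv a$, condition (R3) is Birkhoff's theorem, so we recover~\cite[Theorem~1.2]{F23}. For families, (R3) follows from the other hypotheses whenever $a_n(x,\cdot)$ converges uniformly to a continuous function $v$ for each $x$, and then $\bar a(x)=\int v\,d\mu_\infty$. Indeed, if $v$ is H\"older then $n^{-1}\sum_{k<[nt]}v(y_k)$ has variance $O(1/n)$ by~\eqref{eq:fcb}, and its mean converges by~\eqref{eq:conv}. In general, each component of $v$ lies between two bounded Lipschitz functions whose $\mu_\infty$-integrals are arbitrarily close.
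\end{remark}

\subsection{Comparison with the earlier proof}
The proof in~\cite{F23} has three parts. The first consists of moment bounds for Birkhoff sums and iterated sums, quoted from~\cite{F22}. The second is the iterated weak invariance principle (WIP), proved by means of big and small blocks, a law of large numbers for the diagonal terms, a martingale functional central limit theorem and the Kurtz--Protter theorem. The third is~\cite[Theorem~2.17]{CFKMZ}, which rests on c\`adl\`ag $p$-variation rough paths in Banach spaces.

We prove the moment bounds and dispense with the other two parts. The point is that the driving signal need not be shown to converge. The moment bounds alone show that $X_n$ is close to its second-order Taylor scheme with step $h$, \emph{however slowly} $h$ tends to zero. We may therefore use only $N\le\sqrt{\log n}$ steps. The trivial Lipschitz bound $2^N$ for the scheme is then beaten by the polynomial rate in~\eqref{eq:fcb}, so the steps can be made independent. What remains is a Markov chain, whose limit is determined by the mean and covariance of one step. Apart from basic facts about weak convergence and It\^o equations, we quote only moment inequalities for independent sums, the Sobolev embedding, and the classical limit theorem for Markov chains.

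Several ingredients have earlier sources. Lemmas~\ref{lem:indep} and~\ref{lem:moments}, and the induction over alternate blocks that proves the latter, are due to Fleming-V\'azquez~\cite{F22}; we give condensed proofs. The passage from scalar sums to vector fields in Lemma~\ref{lem:eps} follows~\cite{KM17,CFKMZ}. Lemma~\ref{lem:taylor} is a discrete version of an estimate of Davie~\cite{Davie}, in the $C^1$ form used by Bailleul~\cite{Bailleul}. Opening gaps between blocks is Bernstein's device. Kifer~\cite{Kifer} also replaced rough path theory by direct estimates, for $b$ of product form and under different mixing assumptions, but his argument still relies on an invariance principle for iterated sums.

\medskip
\textbf{Notation: }We write $\PP$, $\E$ and $|\cdot|_r$ for probability, expectation and the $L^r$ norm, with respect to $\mu_n$ or to an extension carrying independent copies. Norms of functions of $x$ are written $\norm{\cdot}_\infty$ and $\norm{\cdot}_{C^s}$, with $\norm{f}_{C^1}=\norm{f}_\infty+\norm{Df}_\infty$. Matrices carry the operator norm, and $u\otimes v=uv^T$. Constants $C$ may change from line to line but never depend on $n$; a subscript records dependence on an auxiliary parameter.

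\section{Proof of the main result}
Subsection~\ref{sub:prelim} contains the moment bounds. In Subsection~\ref{sub:scheme} we approximate $X_n$ by the Taylor scheme, and in Subsection~\ref{sub:chain} we replace the scheme by a Markov chain and find its limit. Theorem~\ref{thm:main} is deduced in Subsection~\ref{sub:end}. Its hypotheses are in force throughout.

\subsection{Preliminaries}\label{sub:prelim}
Taking $G(y,y')=v(y)w(y')$ in~\eqref{eq:fcb} gives, for mean zero $v,w$ and $j\ge1$,
\begin{equation}\label{eq:corr}
|\E[v(y_0)w(y_j)]|\le Cj^{-\gamma}\norm{v}_\eta\norm{w}_\eta.
\end{equation}
The $x$-derivatives of $b_n$ have mean zero, so
\begin{equation}\label{eq:coeff}
\norm{E_{n,j}}_{C^1}+\norm{\Gamma_{n,j}}_{C^2}\le C(1+j)^{-\gamma}\qquad(n\in\N\cup\{\infty\},\ j\ge0).
\end{equation}
By (R2) and (R3), $\bar a$ is bounded and Lipschitz, and hence so is $\tilde a$. The matrix $\Sigma$ is bounded in $C^2$. It is positive semidefinite, being the limit of the covariance of $m^{-1/2}\sum_{k<m}b_\infty(x,T_\infty^ky)$ under $\mu_\infty$. Such a matrix has a Lipschitz square root~\cite[Theorem~5.2.3]{SV}, so~\eqref{eq:sde} has a unique strong solution.

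\begin{lemma}\label{lem:indep}
Let $I_1,\dots,I_K$ be intervals of nonnegative integers with $\min I_{i+1}-\max I_i\ge g\ge1$. Let $Y_i=(y_k)_{k\in I_i}$, and let $\widehat Y_1,\dots,\widehat Y_K$ be independent with $\widehat Y_i$ distributed as $Y_i$. Then
\[ |\E G(Y_1,\dots,Y_K)-\E G(\widehat Y_1,\dots,\widehat Y_K)|\le CKg^{-\gamma}\norm{G}_\eta. \]
\end{lemma}
\begin{proof}
By~\eqref{eq:fcb}, making $Y_K$ independent of the other blocks costs at most $Cg^{-\gamma}\norm{G}_\eta$. Integrating it out leaves a function of $K-1$ blocks with norm at most $\norm{G}_\eta$. Now repeat.
\end{proof}

For i.i.d.\ mean zero variables $\zeta_i$, the inequalities of von Bahr \& Esseen~\cite{BE} and Rosenthal~\cite{Rosenthal} state that
\begin{equation}\label{eq:iid}
|\zeta_1+\dots+\zeta_K|_r\le C_r
\begin{cases}
K^{1/r}|\zeta_1|_r,&1\le r\le2,\\
K^{1/r}|\zeta_1|_r+K^{1/2}|\zeta_1|_2,&r>2.
\end{cases}
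\end{equation}

\begin{lemma}\label{lem:moments}
Let $v,w\in\mathcal C^\eta(M)$ have mean zero. Then $S_m(v)=\sum_{0\le k<m}v(y_k)$ and $\bbS_m(v,w)=\sum_{0\le j<k<m}v(y_j)w(y_k)$ satisfy
\[ |S_m(v)|_{2\gamma}\le Cm^{1/2}\norm{v}_\eta,\qquad |\bbS_m(v,w)|_\gamma\le Cm\norm{v}_\eta\norm{w}_\eta\qquad(m\ge1). \]
\end{lemma}
\begin{proof}
Take $\norm{v}_\eta=\norm{w}_\eta=1$. By~\eqref{eq:corr}, $|S_m|_2\le Cm^{1/2}$ and $|\E\bbS_m|\le Cm$. Let $K$ be a large integer, let $m\ge2K$ and put $k=[m/(2K)]$.

Let $H$ be a function of $y_0,\dots,y_{k-1}$, with independent copies $\widehat H_i$, and let $r\in\{\gamma,2\gamma\}$. The function $G=|H(Y_1)+\dots+H(Y_K)|^r$ has $\norm{G}_\eta\le C_K\norm{H}_\eta^r$. Applying Lemma~\ref{lem:indep} to the even and to the odd blocks of length $k$, we get
\begin{equation}\label{eq:evenodd}
\Big|\sum_{i<2K}H\circ T_n^{ik}\Big|_r\le2\,|\widehat H_1+\dots+\widehat H_K|_r+C_Kk^{-\gamma/r}\norm{H}_\eta.
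\end{equation}

First let $H=S_k(v)$ and $r=2\gamma$. We have $\norm{H}_\eta\le k$ and $|S_m-S_{2Kk}|\le2K$, so~\eqref{eq:iid} and~\eqref{eq:evenodd} give
\[ |S_m|_{2\gamma}\le CK^{1/(2\gamma)}|S_k|_{2\gamma}+C_Km^{1/2}. \]
Since $\gamma>1$, we can fix $K$ so large that $u_m=m^{-1/2}|S_m|_{2\gamma}$ satisfies $u_m\le\frac12u_k+C_K$. As $u_m\le2K$ for $m<2K$, the sequence $u_m$ is bounded, uniformly in $n$.

Next let $H=\bbS_k(v,w)$ and $r=\gamma$. We have $\norm{H}_\eta\le k^2$, $|\bbS_m-\bbS_{2Kk}|\le2Km$ and
\[ \bbS_{2Kk}=\sum_{i<2K}H\circ T_n^{ik}+\sum_{i<j<2K}\big(S_k(v)\circ T_n^{ik}\big)\big(S_k(w)\circ T_n^{jk}\big). \]
The last sum has $L^\gamma$ norm at most $C_Km$, by Cauchy--Schwarz and the first bound. For the other sum we use~\eqref{eq:evenodd}, and~\eqref{eq:iid} with $\zeta_i=\widehat H_i-\E H$. Since $|\E H|\le Ck$, this gives
\[ |\bbS_m|_\gamma\le CK^{\max\{1/\gamma,1/2\}}|\bbS_k|_\gamma+C_Km. \]
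The exponent of $K$ is less than one, so the same induction bounds $m^{-1}|\bbS_m|_\gamma$.
\end{proof}

\subsection{The Taylor scheme}\label{sub:scheme}
In this subsection and the next we assume that \emph{$a_n$ and $b_n$ vanish for $x$ outside a fixed ball}. For an interval of integers $I=[k,k')\subset[0,n)$, put $|I|=(k'-k)/n$. Let $\Phi_I\colon\R^d\to\R^d$ be the random map obtained by running the slow equation in~\eqref{eq:fs} from time $k$ to time $k'$. Define random vector fields
\begin{gather*}
S_I=n^{-1/2}\sum_{j\in I}b_n(\cdot,y_j),\qquad A_I=n^{-1}\sum_{j\in I}a_n(\cdot,y_j),\\
\bbS_I=n^{-1}\sum_{i,j\in I,\ i<j}Db_n(\cdot,y_j)\,b_n(\cdot,y_i).
\end{gather*}
If $I$ is split into a left part $J$ and a right part $J'$, then
\begin{equation}\label{eq:chen}
S_I=S_J+S_{J'},\qquad A_I=A_J+A_{J'},\qquad \bbS_I=\bbS_J+\bbS_{J'}+DS_{J'}\,S_J.
\end{equation}

Decreasing $\alpha$ if necessary, suppose that it is not an integer. Fix $s\in([\alpha],\alpha)$ and $0<\theta<\min\{1,\kappa\}$ such that
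\[ p:=2+\theta<\min\{2\gamma,\ s-d/\gamma\}. \]
We measure the size of the noise on $I$ by
\[ \eps_I=|I|^{1/2}+\norm{S_I}_{C^{2+\theta}}+\norm{\bbS_I}_{C^{1+\theta}}^{1/2}. \]

\begin{lemma}\label{lem:eps}
$\E[\eps_I^p]\le C|I|^{p/2}$.
\end{lemma}
\begin{proof}
By (R1), the product rule and Lemma~\ref{lem:moments}, the map $x\mapsto S_I(x)\in L^{2\gamma}$ has $C^\alpha$ norm at most $C|I|^{1/2}$, and $x\mapsto\bbS_I(x)\in L^\gamma$ has $C^{\alpha-1}$ norm at most $C|I|$. Recall that
\[ \norm{f}_{W^{s,r}}^r=\sum_{j\le[s]}\int|D^jf|^r\,dx+\iint\frac{|D^{[s]}f(x)-D^{[s]}f(x')|^r}{|x-x'|^{d+r(s-[s])}}\,dx\,dx'. \]
Since $[\alpha]<s<\alpha$ and the supports lie in a fixed ball, Fubini's theorem gives
\[ \E\norm{S_I}_{W^{s,2\gamma}}^{2\gamma}+\E\norm{\bbS_I}_{W^{s-1,\gamma}}^{\gamma}\le C|I|^\gamma. \]
The Sobolev embedding $W^{t,r}(\R^d)\subset C^{t'}$ holds for $0<t'<t-d/r$~\cite[Sect.~2.7.1]{Triebel}. Hence $\E[\eps_I^{2\gamma}]\le C|I|^\gamma$, and the lemma follows because $p<2\gamma$.
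\end{proof}

Define the Taylor remainder $R_I$ by
\[ \Phi_I=\id+S_I+\bbS_I+A_I+R_I. \]
Call $\tau$ a \emph{scale} if $n\tau\in\{1,2,4,\dots\}$. Let $\cD_\tau$ be the set of dyadic intervals $[in\tau,(i+1)n\tau)$, $0\le i<[1/\tau]$. Put $\beta=\theta/4$, and for $0<\delta<1$ consider the event
\[ \Omega_\delta=\Big\{\sum_{I\in\cD_\tau}\eps_I^p\le\tau^\beta\text{ for every scale }\tau\le\delta\Big\}. \]
By Lemma~\ref{lem:eps}, the sum over $\cD_\tau$ has expectation at most $C\tau^{2\beta}$. Markov's inequality, summed over the scales, gives
\begin{equation}\label{eq:good}
\PP(\Omega_\delta)\ge1-C\delta^\beta.
\end{equation}

\begin{lemma}\label{lem:taylor}
There are constants $L,\delta_0>0$ such that for $\delta\le\delta_0$, on $\Omega_\delta$,
\[ \sum_{I\in\cD_\tau}\norm{R_I}_{C^1}\le L\tau^\beta\quad\text{for every scale }\tau\le\delta. \]
\end{lemma}
\begin{proof}
For $\norm{u}_{C^1}\le1$ we have
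\begin{equation}\label{eq:calculus}
\begin{split}
\norm{f\circ(\id+u)-f}_{C^1}&\le C\norm{f}_{C^{1+\theta}}\norm{u}_{C^1}^\theta,\\
\norm{f\circ(\id+u)-f-Df\,u}_{C^1}&\le C\norm{f}_{C^{2+\theta}}\norm{u}_{C^1}^{1+\theta}.
\end{split}
\end{equation}
The first bound is immediate from the chain rule. For the second, write the function on the left as $\int_0^1(Df\circ(\id+tu)-Df)\,u\,dt$ and apply the first bound to $Df$.

Put $U_I=\Phi_I-\id$ and $Q_I=\bbS_I+A_I$, so that $\norm{Q_I}_{C^{1+\theta}}\le C\eps_I^2$ by (R2). Let $I\in\cD_{2\tau}$ have left and right halves $J,J'\in\cD_\tau$. Substituting~\eqref{eq:chen} into $U_I=U_J+U_{J'}\circ\Phi_J$ gives
\begin{align*}
R_I=R_J+R_{J'}\circ\Phi_J&+\big(S_{J'}\circ\Phi_J-S_{J'}-DS_{J'}\,U_J\big)\\
&+\big(Q_{J'}\circ\Phi_J-Q_{J'}\big)+DS_{J'}\,(Q_J+R_J).
\end{align*}
Let $\eps=\max\{\eps_J,\eps_{J'}\}$ and $\rho=\norm{R_J}_{C^1}+\norm{R_{J'}}_{C^1}$. If $\eps+\rho\le c$, where $c>0$ is a small constant, then $\norm{U_J}_{C^1}\le C(\eps+\rho)\le1$. In that case~\eqref{eq:calculus} yields
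\begin{align}
\norm{R_I}_{C^1}&\le\rho\,(1+\norm{U_J}_{C^1})+C\big(\eps(\eps+\rho)^{1+\theta}+\eps^2(\eps+\rho)^\theta+\eps(\eps^2+\rho)\big)\nonumber\\
&\le\rho+C_1(\eps+\rho)\rho+C_1\eps^p\label{eq:step}
\end{align}
for some constant $C_1$. Set $L=(1+C_1)/(2^\beta-1)$, and choose $\delta_0$ so that $\delta_0^{\beta/p}+L\delta_0^\beta\le\min\{c,1/(C_1L)\}$.

We now induct on the scale. At scale $1/n$ the remainders vanish. Suppose that the claim holds at scale $\tau$ and that $2\tau\le\delta$. Then $\eps+\rho\le\tau^{\beta/p}+L\tau^\beta\le\min\{c,1/(C_1L)\}$ for every $I\in\cD_{2\tau}$. Summing~\eqref{eq:step} gives
\[ \sum_{I\in\cD_{2\tau}}\norm{R_I}_{C^1}\le(L+1+C_1)\tau^\beta=L(2\tau)^\beta.\qedhere \]
\end{proof}

Next we choose the step of the scheme. Let $\Delta_n=\max_{k\le n}\norm{A_{[0,k)}-\frac kn\bar a}_\infty$. The functions $(t,x)\mapsto A_{[0,[nt])}(x)-t\bar a(x)$ are uniformly bounded, uniformly Lipschitz up to an error $O(1/n)$, and supported in a fixed compact set. Applying (R3) on a finite net therefore shows that $\E\Delta_n\to0$. For large $n$ we can thus pick a scale $h=h_n$ with
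\[ h\to0,\qquad h^2\ge\E\Delta_n+1/\log n. \]
Let $m=nh$ and $N=[1/h]\le\sqrt{\log n}$. For $0\le i<N$ put
\[ I_i=[im,(i+1)m),\qquad \psi_i=S_{I_i}+\bbS_{I_i}+h\bar a. \]
Given vector fields $f=(f_0,\dots,f_{N-1})$, let $\pi(f)\in D([0,1],\R^d)$ be the path $t\mapsto z_{[t/h]}$, where
\[ z_0=\xi,\qquad z_{i+1}=z_i+f_i(z_i). \]
The Taylor scheme is the path $\pi(\psi)$, where $\psi=(\psi_0,\dots,\psi_{N-1})$.

\begin{prop}\label{prop:scheme}
$\sup_{[0,1]}|X_n-\pi(\psi)|\to0$ in probability.
\end{prop}
\begin{proof}
Fix $\delta\le\delta_0$, take $n$ so large that $h\le\delta$, and work on $\Omega_\delta$. By Lemma~\ref{lem:taylor}, $\norm{\Phi_J-\id}_{C^1}\le C\tau^{\beta/p}$ for $J\in\cD_\tau$ and $\tau\le\delta$. Partition an arbitrary interval $I\subset[0,n)$ into its maximal dyadic subintervals of scale at most $\delta$. There are at most $2/\delta$ of the largest permitted scale and at most two of each other scale. Composing the corresponding maps and summing a geometric series, we get
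\begin{equation}\label{eq:flow}
\Lip(\Phi_I)\le C_\delta,\qquad\norm{\Phi_I-\id}_\infty\le C_\delta|I|^{\beta/p}.
\end{equation}
Let $z_i$ be the points of $\pi(\psi)$. Then $|\Phi_{I_j}(z_j)-z_{j+1}|\le\norm{R_{I_j}}_\infty+2\Delta_n$, and by telescoping,
\[ x_{im}-z_i=\sum_{j<i}\Big(\Phi_{[(j+1)m,im)}\big(\Phi_{I_j}(z_j)\big)-\Phi_{[(j+1)m,im)}(z_{j+1})\Big). \]
Hence $|x_{im}-z_i|\le C_\delta(Lh^\beta+2N\Delta_n)$ for $i\le N$. Using the second bound in~\eqref{eq:flow} for the intermediate times, we obtain
\[ \sup\nolimits_{[0,1]}|X_n-\pi(\psi)|\le C_\delta\big(h^{\beta/p}+\Delta_n/h\big)\quad\text{on }\Omega_\delta. \]
The right-hand side tends to zero in $L^1$, since $\E\Delta_n\le h^2$. By~\eqref{eq:good}, letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{The Markov chain}\label{sub:chain}
By stationarity the fields $\psi_i$ are identically distributed. Let $\widehat\psi=(\widehat\psi_0,\dots,\widehat\psi_{N-1})$ consist of independent copies of $\psi_0$, so that $\pi(\widehat\psi)$ is the path of a Markov chain.

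\begin{prop}\label{prop:decouple}
$\E F(\pi(\psi))-\E F(\pi(\widehat\psi))\to0$ for every bounded Lipschitz function $F\colon D([0,1],\R^d)\to\R$.
\end{prop}
\begin{proof}
Suppose that $|F|\le1$ and $\Lip(F)\le1$. Let $\cE$ be the space of $N$-tuples of continuous vector fields that vanish outside our ball, with norm $\norm{f}=\sum_i\norm{f_i}_\infty$. Let $\cE_1$ be the subset where $\Lip(f_i)\le1$ for all $i$. For $f,f'\in\cE_1$ the corresponding points satisfy $|z_{i+1}-z'_{i+1}|\le2|z_i-z'_i|+\norm{f_i-f'_i}_\infty$, so $F\circ\pi$ is $2^N$-Lipschitz on $\cE_1$. Therefore
\[ \widetilde F(f)=\min\Big\{1,\ \inf_{f'\in\cE_1}\big(F(\pi(f'))+2^N\norm{f-f'}\big)\Big\} \]
is a $2^N$-Lipschitz function $\cE\to[-1,1]$ that agrees with $F\circ\pi$ on $\cE_1$. Since $\Lip(\psi_i)\le C(\eps_{I_i}+\eps_{I_i}^2)$, Lemma~\ref{lem:eps} gives
\[ \PP(\psi\notin\cE_1)+\PP(\widehat\psi\notin\cE_1)\le CNh^{p/2}\to0. \]
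So it is enough to compare $\E\widetilde F(\psi)$ with $\E\widetilde F(\widehat\psi)$.

Let $g=[n^\nu]$, where $1/\gamma<\nu<1$; then $g<m$ for large $n$. Let $J_i$ be $I_i$ with its last $g$ elements removed, and put $\psi_i^-=S_{J_i}+\bbS_{J_i}+h\bar a$. By~\eqref{eq:chen}, Lemma~\ref{lem:eps} and Cauchy--Schwarz, $\E\norm{\psi_i-\psi_i^-}_\infty\le C(g/n)^{1/2}$. The same holds for independent copies of the pairs $(\psi_i,\psi_i^-)$.

By (R1), $\psi_i^-$ is $\eta$-H\"older in each variable $y_k$ with respect to $\norm{\cdot}_\infty$, with constant at most $C(n^{-1/2}+h)\le C$. Thus $G=\widetilde F(\psi^-)$, viewed as a function of the blocks $(y_k)_{k\in J_i}$, has $\norm{G}_\eta\le C2^Nn$. By Lemma~\ref{lem:indep},
\[ |\E\widetilde F(\psi)-\E\widetilde F(\widehat\psi)|\le CN2^N\big((g/n)^{1/2}+ng^{-\gamma}\big). \]
The last factor decays like a power of $n$, whereas $N2^N=n^{o(1)}$.
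\end{proof}

\begin{prop}\label{prop:chain}
$\pi(\widehat\psi)\wconv X$.
\end{prop}
\begin{proof}
The increment of the chain from a point $x$ has the law of $\zeta=\psi_0(x)$. We use the limit theorem for Markov chains~\cite[Theorem~11.2.3]{SV}. Given that~\eqref{eq:sde} has bounded Lipschitz coefficients, it states that $\pi(\widehat\psi)\wconv X$ provided that, uniformly in $x$ and for each $\lambda>0$,
\[ h^{-1}\PP(|\zeta|>\lambda)\to0,\qquad
h^{-1}\E[\zeta\one_{|\zeta|\le1}]\to\tilde a(x),\qquad
h^{-1}\E[\zeta\otimes\zeta\,\one_{|\zeta|\le1}]\to\Sigma(x). \]
(The paths in~\cite{SV} are linearly interpolated, which makes no difference since the limit is continuous.)

Write $\eps=\eps_{I_0}$ and $S=S_{I_0}(x)$. Then $|S|\le\eps$ and $|\zeta-S|\le C\eps^2$. Treating small and large $\eps$ separately and using $2<p<3$, we see that
\[ \one_{|\zeta|>\lambda}+|\zeta|\one_{|\zeta|>1}+\big|\zeta\otimes\zeta\,\one_{|\zeta|\le1}-S\otimes S\big|\le C_\lambda\eps^p. \]
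By Lemma~\ref{lem:eps}, $\E[\eps^p]=o(h)$. So we need only find the limits of
\begin{align*}
h^{-1}\E\zeta&=\bar a(x)+\sum_{0<j<m}\big(1-\tfrac jm\big)E_{n,j}(x),\\
h^{-1}\E[S\otimes S]&=\Gamma_{n,0}(x)+\sum_{0<j<m}\big(1-\tfrac jm\big)\big(\Gamma_{n,j}+\Gamma_{n,j}^T\big)(x).
\end{align*}
By (R1), $b_n\to b_\infty$ uniformly with bounded second derivatives, so $Db_n\to Db_\infty$ uniformly too. Hence~\eqref{eq:conv} gives $E_{n,j}(x)\to E_{\infty,j}(x)$ and $\Gamma_{n,j}(x)\to\Gamma_{\infty,j}(x)$ for each $j$ and $x$. The convergence is uniform in $x$, because these functions are uniformly Lipschitz and supported in a fixed ball. By~\eqref{eq:coeff} and dominated convergence, the two expressions tend uniformly to $\tilde a(x)$ and $\Sigma(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $a_n$ and $b_n$ vanish outside a fixed ball, then Propositions~\ref{prop:scheme}, \ref{prop:decouple} and~\ref{prop:chain} give $\E F(X_n)\to\E F(X)$ for all bounded Lipschitz $F$. That is, $X_n\wconv X$.

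In general, let $\ell>|\xi|$ and multiply $a_n$ and $b_n$ by a smooth compactly supported function of $x$ that equals one for $|x|\le\ell+1$. This preserves (R1)--(R3). Denote the resulting slow process and diffusion by $X_n^\ell$ and $X^\ell$, so that $X_n^\ell\wconv X^\ell$. Clearly $X_n=X_n^\ell$ when $\sup|X_n^\ell|<\ell$. If $X$ and $X^\ell$ are driven by the same Brownian motion, then they agree until they reach the sphere of radius $\ell$, since their coefficients agree on the ball. Applying the portmanteau theorem to the closed set of paths with supremum at least $\ell$, we find that
\[ \limsup_{n\to\infty}|\E F(X_n)-\E F(X)|\le4\sup|F|\ \PP\big(\sup\nolimits_{[0,1]}|X|\ge\ell\big) \]
for every bounded continuous $F$. The right-hand side tends to zero as $\ell\to\infty$.
\end{proof}

\end{document}
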